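\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\hSh}{\hat{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness and iterated homotopy fixed points]{Compactness and iterated homotopy fixed points\\ of profinite $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a profinite group, $K$ a closed normal subgroup and $X$ a profinite $G$-spectrum. Davis and Quick proved that $(X^{hK})^{hG/K}\simeq X^{hG}$ when $G/K$ has finite virtual cohomological dimension and $X$ is a $K$-Postnikov $G$-spectrum. We replace both hypotheses by one condition on the action of $K$. It is necessary and sufficient for $X^{hK}$, with its natural topology, to be modeled by a profinite $G/K$-spectrum. The model is then unique and satisfies the iteration formula. When $K$ and the homotopy groups of $X$ are countably based, the condition says that the homotopy groups of $X^{hK}$ are compact Hausdorff. For arbitrary $G$ and $K$, it holds for every $X$ if and only if $K$ has finite cohomology groups with finite coefficients. We also answer in the negative a question of Davis and Quick on independence of the model, give a counterexample to a strictification theorem used in their work, and prove a substitute that suffices for the Lubin-Tate spectrum.
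\end{abstract}
\maketitle

\section{Introduction}

When a discrete group acts on a spectrum, the homotopy fixed points can be computed in two steps, first under a normal subgroup and then under the quotient. For a profinite group $G$ one wants all the actions to be continuous, and it is no longer clear that the second step makes sense. Continuous homotopy fixed points were constructed for discrete $G$-spectra by Davis \cite{davis} and Behrens and Davis \cite{BD}. For profinite $G$-spectra, which are built from simplicial profinite $G$-sets, they were constructed by Quick \cite{gspectra, hfplt}. In this paper we determine when the two-step computation can be carried out within the profinite theory.

\subsection{The iteration problem for profinite $G$-spectra}
Let $K$ be a closed normal subgroup of $G$ and let $X$ be a profinite $G$-spectrum. Homotopy fixed points are defined after fibrant replacement, so we always take $X$ to be fibrant. Then $X^{hK}=\Map_K(EG,X)$, the spectrum of continuous $K$-maps, carries an action of $G/K$. Its sets of simplices are not compact in general. Thus, before forming $(X^{hK})^{hG/K}$, one must replace $X^{hK}$ by a profinite $G/K$-spectrum.

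The closest earlier work is that of Davis and Quick \cite{DQ}. They call a fibrant profinite $G/K$-spectrum a \emph{model} for $X^{hK}$ if the two are joined by a zigzag of equivariant stable equivalences. Their main theorem \cite[Theorem 1.2]{DQ} gives an equivalence $(X^{hK})^{hG/K}\simeq X^{hG}$ under two hypotheses. First, $G/K$ must have finite virtual cohomological dimension. Second, $X$ must be a \emph{$K$-Postnikov $G$-spectrum} \cite[Definition 4.8]{DQ}. This requires that $X$ be an \emph{$f$-$G$-spectrum} (a fibrant object all of whose sets of simplices are finite), that for each Postnikov section $P^qX$ the spectrum $(P^qX)^{hK}$ have an $f$-$G/K$-spectrum as a model, and that these models satisfy three compatibility conditions. To produce such models they assume that $G/K$ is strongly complete, meaning that its subgroups of finite index are open \cite[Theorem 4.14]{DQ}.

We shall use the compact-open topology on the simplices of $X^{hK}$. For a profinite set $S$, the continuous $S$-indexed families of simplices form the spectrum
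\[X^{hK}(S)=\Map_K(EG\times S,X).\]
Similarly, for a profinite spectrum $Y$ we write $Y(S)=\Map(S,Y)$.

\begin{defn}\label{model}
A continuous model for $X^{hK}$ is a fibrant profinite $G/K$-spectrum $Y$ together with a continuous $G/K$-equivariant map $Y\to X^{hK}$, such that $Y(S)\to X^{hK}(S)$ is an equivalence for every profinite set $S$. Given such a $Y$, we set $(X^{hK})^{hG/K}=Y^{hG/K}$.
\end{defn}

Taking $S$ to be a point shows that a continuous model is a model in the sense of \cite{DQ}. An element of $\pi_t(X^{hK}(S))$ gives, by restriction to points, a function $S\to\pi_t(X^{hK})$. We give $\pi_t(X^{hK})$ the finest topology that makes all these functions continuous. Finally, $C(S,A)$ denotes the set of continuous maps $S\to A$.

\begin{theorem}\label{main}
Let $G$ be any profinite group, $K$ any closed normal subgroup and $X$ any profinite $G$-spectrum. The following conditions are equivalent:
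\begin{itemize}
\item[(a)] $X^{hK}$ has a continuous model;
\item[(b)] for each $t\in\Z$, the functor $S\mapsto\pi_t(X^{hK}(S))$ is isomorphic to $C(-,A_t)$ for a profinite abelian group $A_t$.
\end{itemize}
When they hold, the continuous model is unique up to weak equivalence of profinite $G/K$-spectra, there is a canonical equivalence
\[(X^{hK})^{hG/K}\xrightarrow{\,\simeq\,}X^{hG},\]
and there is a conditionally convergent spectral sequence
\begin{equation}\label{lhs}
E_2^{s,t}=H^s_c(G/K;\pi_t(X^{hK}))\Rightarrow\pi_{t-s}(X^{hG}).
\end{equation}
If $K$ and all the groups $\pi_tX$ are countably based, then {\rm(a)} and {\rm(b)} are equivalent to
\begin{itemize}
\item[(c)] each group $\pi_t(X^{hK})$ is compact Hausdorff,
\end{itemize}
and they hold whenever all the groups $\pi_t(X^{hK})$ are finite.
\end{theorem}

Conditions (b) and (c) depend only on $X$ as a $K$-spectrum, so $G/K$ is unrestricted. We do not know whether (c) implies (b) without the countability assumptions.

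The next result identifies the groups for which iteration is always possible. We call $K$ \emph{cohomologically finite} if $H^s_c(K;M)$ is finite for all $s\geq0$ and all finite discrete $K$-modules $M$. Examples are finite groups, compact $p$-adic analytic groups \cite{SW}, finitely generated free profinite groups, and absolute Galois groups of finite extensions of $\mathbb{Q}_p$ \cite[II.5.2]{serre}.

\begin{theorem}\label{allX}
Let $K$ be a closed normal subgroup of a profinite group $G$. Then $X^{hK}$ has a continuous model for every profinite $G$-spectrum $X$ if and only if $K$ is cohomologically finite. In that case $(X^{hK})^{hG/K}\simeq X^{hG}$ for every $X$. If $G/K$ is cohomologically finite too, then \eqref{lhs} converges strongly.

If $K$ is countably based and not cohomologically finite, there is an $f$-$G$-spectrum $X$ such that $X^{hK}$ has no model even in the sense of \cite{DQ}.
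\end{theorem}

Theorems \ref{main} and \ref{allX} are proved in Section \ref{four}. Corollary \ref{postnikov} shows that (b) holds for $K$-Postnikov $G$-spectra and for all their homotopy limits. Thus the conclusions of \cite[Theorems 1.2 and 1.5]{DQ} hold without the hypothesis on $G/K$ and without the compatibility conditions. The gain is strict even among $f$-$G$-spectra (Remark \ref{strict}).

\subsection{The need for continuity, and the action of $G_n$ on $E_n$}
Davis and Quick ask whether two models for the same spectrum, in their sense, must have equivalent homotopy fixed points \cite[Remark 4.4]{DQ}. Proposition \ref{nonunique} shows that they need not, even when both are $f$-$G$-spectra. This is the reason for Definition \ref{model}.

Their construction of models rests on \cite[Theorem 5.15]{gspectra}. As recalled in \cite[Theorem 3.5]{DQ}, this asserts that if $G$ is strongly complete, then every spectrum with finite homotopy groups and an abstract $G$-action is equivariantly equivalent to an $f$-$G$-spectrum. Proposition \ref{nomodel} gives a counterexample, and we make no use of the assertion. Corollary \ref{finite} is a substitute for discrete $G$-spectra, valid for every profinite $G$. In Section \ref{LT} we use it to construct a profinite model for the action of the extended Morava stabilizer group $G_n$ on the Lubin-Tate spectrum $E_n$. The equivalence $(E_n^{hK})^{hG/K}\simeq E_n^{hG}$ of \cite[Theorem 1.7]{DQ} then becomes a case of Theorem \ref{allX}.

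\subsection{Other approaches to iteration, and the method of proof}
One can obtain an iteration formula by allowing $X^{hK}$ to lie in a larger category. This is done with pro-spectra by Fausk \cite{fausk} and with delta-discrete spectra by Davis \cite{delta}. In condensed or pyknotic mathematics \cite{scholze, BH} the formula is formal, and continuous homotopy fixed points for $E_n$ are treated in that setting in \cite{mor, coheight}. Our Proposition \ref{iterate} is the same kind of adjunction argument. The new content of our theorems is that $X^{hK}$ can be replaced by a spectrum of simplicial profinite sets with a strict continuous $G/K$-action, together with the exact conditions under which this is possible.

The idea of testing against all profinite sets $S$ is taken from condensed mathematics. Condensed spaces with profinite homotopy groups are studied by Clausen \cite{clausen}, and condensed spectra with locally compact homotopy groups by Hel-Or and Kaminski \cite{HK}. The algebraic precursor of Theorem \ref{allX} is the fact that a group of type $p$-$\mathbf{FP}_\infty$ has profinite cohomology with pro-$p$ coefficients \cite{SW}. The use of Postnikov towers together with finiteness of cohomology follows \cite[Corollary 4.15]{DQ}.

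Our main tool is a version with parameters of the classical construction of a minimal subcomplex of a Kan complex \cite[\S 9]{may}. It finds a compact $G/K$-stable subcomplex inside each space of $X^{hK}$ that carries the whole homotopy type. The group $G/K$ enters only through the fact that the orbit of a compact set is compact, which is why it needs no hypothesis.

\section{Spectra with a continuous action}

\subsection{Profinite $G$-spectra}\label{recall}
Let $\hSh$ be the category of profinite spaces, that is, simplicial profinite sets, and let $\hSh_G$ be the category of profinite spaces with a continuous $G$-action. A simplicial set is \emph{lean} if it is degreewise finite and coskeletal. We use the following known facts.

\begin{itemize}
\item[(P1)] $\hSh$ is a simplicial model category whose cofibrations are the monomorphisms \cite{gspaces}. It is the pro-category of lean simplicial sets, its fibrations are generated by the Kan fibrations between lean Kan complexes, and its underlying $\infty$-category is the pro-category of the $\infty$-category of lean Kan complexes (\cite[\S 7]{BHH}, \cite[Theorem 1.1, \S\S 5--6]{BM}). By the cosmall object argument, each fibrant object is a retract of a cofiltered limit of lean Kan complexes.
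\item[(P2)] $\hSh_G$ is a simplicial model category whose weak equivalences and fibrations are those of the underlying profinite spaces. Cofibrations are injective, and every injection between levelwise free $G$-spaces is a cofibration \cite{gspaces, gspectra}.
\item[(P3)] A profinite $G$-spectrum $X$ is a sequence of pointed profinite $G$-spaces with $G$-maps $S^1\wedge X_m\to X_{m+1}$. It is fibrant exactly when each $X_m$ is fibrant and each $X_m\to\Omega X_{m+1}$ is a weak equivalence. Levelwise weak equivalences are weak equivalences. The homotopy groups of a fibrant $X$ are those of the underlying spectrum, and they are profinite $G$-modules \cite{gspectra}.
\end{itemize}

A degreewise finite Kan complex is fibrant in $\hSh$, since it is the limit of its Moore-Postnikov tower, which consists of Kan fibrations between lean Kan complexes. Hence an $\Omega$-spectrum of simplicial finite discrete $G$-sets is an $f$-$G$-spectrum. For example, let $D$ be a nonnegatively graded chain complex of $G$-modules, with associated simplicial module $\Gamma D$. The Eilenberg-Mac\,Lane spectrum $HD$ has $m$th space $\Gamma D\otimes\tilde\Z[S^m]$, and it is an $f$-$G$-spectrum if the terms of $D$ are finite and discrete.

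\subsection{Mapping spectra and families}
By a \emph{totally disconnected $G$-space} we mean a simplicial object $Z$ in totally disconnected Hausdorff spaces with a continuous $G$-action. Profinite $G$-spaces and simplicial discrete $G$-sets are examples. A degreewise compact, $G$-stable simplicial subset of $Z$ is a profinite $G$-space. For a profinite set $S$, let $Z(S)$ be the simplicial set $[n]\mapsto C(S,Z_n)$. A continuous map $Z\to Z'$ is a \emph{uniform equivalence} if $Z(S)\to Z'(S)$ is a weak equivalence for all $S$.

We apply these notions levelwise to spectra with continuous equivariant structure maps. If $Z$ is discrete and $S=\lim_iS_i$ with each $S_i$ finite, then $Z(S)=\colim_iZ^{S_i}$. In this case $\pi_n(Z(S))=C(S,\pi_nZ)$, with $\pi_nZ$ discrete.

Put $Q=G/K$. An $n$-simplex of $(X^{hK})_m$ is a continuous $K$-map $EG\times\Delta^n\to X_m$. With the compact-open topology and the conjugation action, $X^{hK}$ is a totally disconnected $Q$-spectrum. For a profinite $Q$-space $T$, the exponential law gives an isomorphism between simplicial sets of continuous maps
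\begin{equation}\label{exp}
\map_Q(T,(X^{hK})_m)\cong\map_G(EG\times T,X_m).
\end{equation}
Likewise $X^{hK}(S)=\Map_K(EG\times S,X)$, which is an $\Omega$-spectrum by (P2) and (P3).

\begin{lemma}\label{tot}
Let $Z$ be a fibrant profinite $G$-space, and let $E$ and $T$ be profinite $G$-spaces, one of which is levelwise free. There is a natural equivalence
\[\map_G(E\times T,Z)\simeq\holim_{[j]\in\Delta}\map_G(E\times T_j,Z).\]
\end{lemma}
\begin{proof}
The left side is the totalization of the cosimplicial space on the right. The $j$th matching map of this cosimplicial space is restriction along $E\times T_j'\to E\times T_j$, where $T_j'$ is the closed subset of degenerate simplices. This inclusion is a cofibration by (P2), so the cosimplicial space is Reedy fibrant.
\end{proof}

Since $EK\times S\to EG\times S$ is a weak equivalence of cofibrant $K$-spaces, we obtain
\begin{equation}\label{cosimp}
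X^{hK}(S)\simeq\holim_\Delta\Map_K(K^{\bullet+1}\times S,X)\cong\holim_\Delta X(K^\bullet\times S).
\end{equation}

\subsection{Profinite functors}
A contravariant functor from profinite sets to abelian groups is \emph{profinite} if it is isomorphic to $C(-,A)$ for a profinite abelian group $A$. All constructions with functors are performed objectwise.

\begin{lemma}\label{closure}
The functor $A\mapsto C(-,A)$ is exact on profinite abelian groups. Profinite functors are closed under products, kernels, cokernels and extensions. The presheaves of spectra on profinite sets whose homotopy groups are profinite functors are closed under shifts, extensions and homotopy limits.
\end{lemma}
\begin{proof}
A continuous surjection of profinite groups has a continuous set-theoretic section \cite[I.1.2]{serre}, and this gives exactness. By Yoneda's lemma, maps of profinite functors come from continuous homomorphisms. Closure under products, kernels and cokernels follows.

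Suppose that $0\to C(-,A)\to\Phi\to C(-,B)\to0$ is exact. A lift of $\mathrm{id}_B$ to $\Phi(B)$ gives an isomorphism of set-valued functors $\Phi\cong C(-,A\times B)$. By Yoneda's lemma again, the addition on $\Phi$ makes the profinite set $A\times B$ a topological group, so $\Phi$ is profinite.

The last assertion follows from long exact sequences, since every homotopy limit of spectra is built from products and fibers.
\end{proof}

The next fact underlies Quick's descent spectral sequence \cite[\S 3]{hfplt}. We include a proof.

\begin{lemma}\label{families}
If $Z$ is a fibrant pointed profinite space and $n\geq2$, then restriction to points gives $\pi_n(Z(S))\cong C(S,\pi_nZ)$. Hence $\pi_t(X(S))\cong C(S,\pi_tX)$ for a fibrant profinite spectrum $X$ and all $t\in\Z$.
\end{lemma}
\begin{proof}
By (P1), $Z$ is a cofiltered homotopy limit of lean Kan complexes $Z_\alpha$, so $Z(S)\simeq\holim_\alpha Z_\alpha(S)$. The standard complex computing $\lim^s_\alpha\pi_nZ_\alpha$ consists of profinite groups and is exact in positive degrees. Applying the exact functor $C(S,-)$ shows that $\lim^s_\alpha C(S,\pi_nZ_\alpha)=0$ for $s>0$. Thus the Bousfield-Kan spectral sequence collapses and gives $\pi_n(Z(S))\cong C(S,\lim_\alpha\pi_nZ_\alpha)$.
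\end{proof}

\section{Constructing profinite models}

\subsection{Compact subcomplexes}
In this subsection $Q$ is any profinite group.

\begin{defn}
A totally disconnected $Q$-spectrum $W$ is homotopically compact if every $W(S)$ is an $\Omega$-spectrum and every functor $S\mapsto\pi_t(W(S))$ is profinite.
\end{defn}

For $W=X^{hK}$ this is condition (b) of Theorem \ref{main}.

\begin{lemma}\label{core}
Let $W$ be homotopically compact and let $Z=W_m$ be one of its spaces. Every degreewise compact $Q$-stable simplicial subset $A\subseteq Z$ lies in a degreewise compact $Q$-stable simplicial subset $B\subseteq Z$ such that each $B(S)$ is a Kan complex and $B\to Z$ is a uniform equivalence.
\end{lemma}
\begin{proof}
We begin with two observations. First, for a finite simplicial set $L$, the functor of free homotopy classes
\[S\mapsto[L,Z(S)]=\pi_{-m}F(L_+,W(S))\]
is represented by a profinite group $\Pi(L)$, by Lemma \ref{closure}.

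Second, for $n\geq0$ let $\Pi_n$ be the profinite group representing $S\mapsto\pi_n(Z(S))$. Given $u\colon\partial\Delta^n\to Z(S)$, consider the $n$-simplices of $Z(S)$ with boundary $u$, up to homotopy relative to the boundary. This is the set of components of a fiber of the infinite loop map $Z(S)^{\Delta^n}\to Z(S)^{\partial\Delta^n}$. It is therefore empty or a torsor under $C(S,\Pi_n)$, and the action is compatible with restriction along maps $S'\to S$.

We construct the sets $B_n\subseteq Z_n$ inductively so that the following holds.
\begin{itemize}
\item[$(*)$] For every $S$, each $n$-simplex of $Z(S)$ whose faces lie in $B(S)$ is homotopic, relative to its boundary, to an $n$-simplex of $B(S)$.
\end{itemize}
Suppose that $B$ has been constructed in degrees less than $n$. The set $M$ of maps $\partial\Delta^n\to B$ is a closed subset of $(B_{n-1})^{n+1}$, or a point if $n=0$, so it is profinite. The tautological map $u\colon\partial\Delta^n\to Z(M)$ has a homotopy class, which is a continuous map $c\colon M\to\Pi(\partial\Delta^n)$. Let
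\[N=c^{-1}\bigl(\mathrm{im}(\Pi(\Delta^n)\to\Pi(\partial\Delta^n))\bigr),\]
a closed subset of $M$. By Lemma \ref{closure}, $c|_N$ lifts continuously to $\Pi(\Delta^n)$. So the restriction of $u$ to $N$ extends over $\Delta^n$ up to homotopy. Since $Z(N)$ is a Kan complex, it is the boundary of an $n$-simplex $\sigma_0$ of $Z(N)$.

Pull $\sigma_0$ back to $N\times\Pi_n$, act on its class by the projection in $C(N\times\Pi_n,\Pi_n)$, and choose a representative of the result. This is a continuous map $\sigma\colon N\times\Pi_n\to Z_n$. Set
\[B_n=Q\cdot\sigma(N\times\Pi_n)\;\cup\;A_n\;\cup\;\textstyle\bigcup_is_i(B_{n-1}).\]
This set is compact and $Q$-stable, and its faces lie in $B_{n-1}$.

To check $(*)$, let $x$ be an $n$-simplex of $Z(S)$ with faces in $B(S)$. Its boundary is $\nu^*u$ for a continuous map $\nu\colon S\to M$, and the existence of $x$ shows that $\nu$ lands in $N$. By the second observation, $[x]=a\cdot[\nu^*\sigma_0]$ for some $a\in C(S,\Pi_n)$. Hence $x$ is homotopic, relative to its boundary, to $\sigma\circ(\nu,a)$, which lies in $B(S)$. This completes the induction.

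Now take a horn in $B(S)$ and fill it in $Z(S)$. By $(*)$, the new face is homotopic relative to its boundary to a simplex $y$ of $B(S)$. The horn and $y$ form a simplicial sphere that bounds in $Z(S)$, and hence, by $(*)$, in $B(S)$. Thus $B(S)$ is a Kan complex. For an inclusion of Kan complexes, $(*)$ is the usual criterion for being a weak equivalence.
\end{proof}

\begin{cor}\label{finite}
Let $W$ be a discrete $Q$-spectrum that is an $\Omega$-spectrum with finite homotopy groups. Then $W$ has a $Q$-stable subspectrum $B$ that is an $f$-$Q$-spectrum and whose inclusion is a levelwise weak equivalence.
\end{cor}
\begin{proof}
Since $W(S)=\colim_iW^{S_i}$, the spectrum $W$ is homotopically compact. Use Lemma \ref{core} to choose, in turn, $B_m\subseteq W_m$ containing the basepoint and the image of $S^1\wedge B_{m-1}$. Compact discrete sets are finite, so $B$ is an $\Omega$-spectrum of simplicial finite discrete $Q$-sets.
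\end{proof}

\subsection{Passing to fibrant profinite spectra}
We return to the situation $Q=G/K$. The subcomplexes of Lemma \ref{core} need not be fibrant in $\hSh$, and fibrant replacement in $\hSh$ can change the underlying homotopy type. The next proof shows that here it does not.

\begin{prop}\label{factor}
Suppose that $W=X^{hK}$ is homotopically compact. Every continuous $Q$-map $A\to W$ from a profinite $Q$-spectrum $A$, not necessarily fibrant, factors through a continuous model $f\colon Y\to W$.
\end{prop}
\begin{proof}
We construct $Y_m$, $f_m$ and $A_m\to Y_m$ by induction on $m$, with $Y_{-1}=\ast$. Choose $B\subseteq W_m$ as in Lemma \ref{core}, containing the images of $A_m$ and of $S^1\wedge Y_{m-1}$. Choose a trivial cofibration $i\colon B\to Y_m$ in $\hSh_Q$ with $Y_m$ fibrant. Composition with $i$ defines the maps $A_m\to Y_m$ and $S^1\wedge Y_{m-1}\to Y_m$. They agree on $S^1\wedge A_{m-1}$, because $B\to W_m$ is injective.

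The map $EG\times B\to EG\times Y_m$ is an injection of free $G$-spaces. It is a weak equivalence because $EG$ is simplicially contractible. Since $X_m$ is fibrant, \eqref{exp} shows that the inclusion $B\to W_m$ extends to a continuous $Q$-map $f_m\colon Y_m\to W_m$.

We claim that $i$ is a uniform equivalence. Work in the $\infty$-category $\mathcal P$ of presheaves of spaces on the profinite sets of cardinality less than an arbitrary, sufficiently large cardinal. Write $\underline Z$ for the presheaf $S\mapsto Z(S)$. If $T$ is a profinite space, then $\underline T$ is the homotopy colimit over $\Delta^{\mathrm{op}}$ of the representable presheaves $C(-,T_j)$. So the mapping space $\mathcal P(\underline T,\underline Z)$ is $\holim_\Delta Z(T_\bullet)$. Lemma \ref{tot} now gives natural equivalences
\begin{align}
\mathcal P(\underline T,\underline Z)&\simeq\map(T,Z)\quad\text{for $Z$ fibrant in $\hSh$},\label{local}\\
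\mathcal P(\underline T,\underline{W_m})&\simeq\map_K(EG\times T,X_m).\notag
\end{align}
Both right-hand sides take weak equivalences in the variable $T\in\hSh$ to equivalences. Since $\underline B\simeq\underline{W_m}$, composition with $\underline i$ is therefore an equivalence on maps into $\underline B$ and on maps into $\underline{Y_m}$. The first fact gives $r\colon\underline{Y_m}\to\underline B$ with $r\,\underline i\simeq\mathrm{id}$. Then $\underline i\,r\,\underline i\simeq\underline i$, and the second fact gives $\underline i\,r\simeq\mathrm{id}$. This proves the claim, and it follows that $f_m$ is a uniform equivalence.

It remains to see that $Y$ is fibrant. Each $W(S)$ is an $\Omega$-spectrum and each $Y_m(S)$ is a Kan complex, so $Y_m\to\Omega Y_{m+1}$ is a uniform equivalence. By \eqref{local}, a uniform equivalence of profinite spaces induces an equivalence on maps into every fibrant object, so it is a weak equivalence in $\hSh$. Now apply (P3).
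\end{proof}

\section{Iterated homotopy fixed points}\label{four}

Throughout this section, $K$ is a closed normal subgroup of $G$, $Q=G/K$, and $X$ is a fibrant profinite $G$-spectrum.

\subsection{Existence, uniqueness and the iteration formula}
We prove the formula in a form that can be applied repeatedly.

\begin{prop}\label{iterate}
Let $Y$ be a continuous model for $X^{hK}$, and let $H$ be a closed normal subgroup of $G$ containing $K$. There is a canonical $G/H$-equivariant uniform equivalence $Y^{hH/K}\to X^{hH}$. In particular, a continuous model for $Y^{hH/K}$ is a continuous model for $X^{hH}$.
\end{prop}
\begin{proof}
Put $P=H/K$. By \eqref{exp}, the model corresponds to a $G$-map $EG_+\wedge Y\to X$. Composition with this map, followed by restriction along the graph $EG\to EG\times EQ$ of the projection, defines a continuous equivariant map $\Map_P(EQ,Y)\to\Map_H(EG,X)$. Its value at $S$ is
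\[\Map_P(EQ\times S,Y)\longrightarrow\Map_H(EG\times EQ\times S,X)\longrightarrow\Map_H(EG\times S,X).\]
The second arrow is restriction along a weak equivalence of cofibrant $H$-spaces, so it is an equivalence.

By Lemma \ref{tot}, the first arrow is the homotopy limit over $\Delta$ of the maps
\[\Map_P(T_j,Y)\to\Map_H(EG\times T_j,X),\qquad T_j=Q^{j+1}\times S.\]
A continuous section of $Q\to Q/P$ gives an isomorphism of $P$-sets $T_j\cong P\times S'$ with $S'$ profinite. It identifies the displayed map with the equivalence $Y(S')\to X^{hK}(S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, apart from the countably based case]
Lemma \ref{families} shows that (a) implies (b). Proposition \ref{factor} with $A=\ast$ gives the converse.

If $Y$ and $Y'$ are continuous models, Proposition \ref{factor} factors $Y\vee Y'\to X^{hK}$ through a third one, $Y''$. The maps $Y\to Y''\leftarrow Y'$ are levelwise uniform equivalences. By \eqref{local} they are weak equivalences of profinite $Q$-spectra, which proves uniqueness.

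The equivalence $Y^{hQ}\to X^{hG}$ is the case $H=G$ of Proposition \ref{iterate}. The spectral sequence \eqref{lhs} is that of $Y^{hQ}\simeq\holim_\Delta Y(Q^\bullet)$, whose $E_2$-term is identified by Lemma \ref{families}.
\end{proof}

\subsection{Groups for which iteration is always possible}
For a profinite $K$-module $M$, let $h^s(M)$ be the functor that sends $S$ to the $s$th cohomology group of the standard cochain complex $C(K^\bullet\times S,M)$. If $M$ is finite, then
\begin{equation}\label{finitecoeff}
h^s(M)=C(-,H^s_c(K;M)),
\end{equation}
where $H^s_c(K;M)$ is discrete, because $C(S,-)$ is exact on discrete abelian groups.

\begin{lemma}\label{hs}
If $K$ is cohomologically finite, then $h^s(M)$ is a profinite functor for every $s$ and every profinite $K$-module $M$.
\end{lemma}
\begin{proof}
This holds for finite $M$ by \eqref{finitecoeff}, and hence for products of finite modules. Every profinite module is a closed submodule of such a product. So there is an exact sequence of profinite modules $0\to M\to I^0\to I^1\to\cdots$ in which each $I^i$ is a product of finite modules. By exactness of $C(K^j\times S,-)$, the double complex $C(K^\bullet\times S,I^\bullet)$ gives a first-quadrant spectral sequence of functors $h^j(I^i)\Rightarrow h^{i+j}(M)$. Now apply Lemma \ref{closure}.
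\end{proof}

\begin{proof}[Proof of Theorem \ref{allX}]
Let $K$ be cohomologically finite. For $n\leq q$, consider the presheaves of spectra
\[V_q(S)=\holim_\Delta\tau_{\leq q}X(K^\bullet\times S),\qquad V_{n,q}(S)=\holim_\Delta\tau_{[n,q]}X(K^\bullet\times S),\]
where the Postnikov truncations are taken in spectra. By Lemma \ref{families}, the homotopy groups of $V_{t,t}$ are the functors $h^s(\pi_tX)$, which are profinite by Lemma \ref{hs}. Since $V_{n,q}$ is built from finitely many $V_{t,t}$ by extensions, its homotopy groups are profinite functors too.

Homotopy limits preserve upper bounds on homotopy groups. Hence $\pi_nV_q=\pi_nV_{n,q}$ for $n\leq q$, and $\pi_nV_q=0$ for $n>q$. Finally, $X^{hK}(S)\simeq\holim_qV_q(S)$ by \eqref{cosimp}. So Lemma \ref{closure} gives condition (b) of Theorem \ref{main}.

Suppose that $Q$ is also cohomologically finite, and let $Y$ be the continuous model. The spectral sequence of $\holim_\Delta Y(Q^\bullet\times S)$ is natural in $S$, and its $E_2$-terms are profinite functors by Lemma \ref{hs} for $Q$. By Yoneda's lemma and induction on $r$, all terms of \eqref{lhs} are profinite groups and all differentials are continuous. The groups of $r$-cycles are thus compact, and their $\lim^1$ over $r$ vanishes. For a conditionally convergent spectral sequence of this type, this implies strong convergence \cite[Theorem 7.1]{boardman}.

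Conversely, suppose that $H^s_c(K;N)$ is infinite for a finite $K$-module $N$. Choose an open normal subgroup $U$ of $G$ such that $K\cap U$ acts trivially on $N$. Regard $N$ as a $KU$-module through $KU/U\cong K/(K\cap U)$. The module $M$ coinduced from $KU$ to $G$ is finite and has $N$ as a $K$-module summand, so $H^s_c(K;M)$ is infinite.

For the $f$-$G$-spectrum $X=HM$ we have $\pi_{-s}(X^{hK}(S))=h^s(M)(S)$. If this functor were represented by a profinite group $A$, then by \eqref{finitecoeff} the identity of $A$ would give a continuous bijection from $A$ onto an infinite discrete set. So (b) fails. If $K$ is countably based, then $\pi_{-s}(X^{hK})=H^s_c(K;M)$ is countably infinite. No profinite group is countably infinite, so there is no model of any kind.
\end{proof}

\subsection{The criterion in terms of compactness of homotopy groups}
To finish the proof of Theorem \ref{main}, we approximate the spaces of $X$ by towers of discrete objects.

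\begin{lemma}\label{tower}
Let $Z$ be a fibrant pointed profinite $K$-space such that $\pi_nZ$ is countably based for all $n\geq2$. There is a tower $\{L_q\}_{q\geq2}$ of pointed simplicial discrete $K$-sets, with compatible continuous $K$-maps $Z\to L_q$, such that $L_q$ is a countable $q$-truncated Kan complex and
\[\Omega^2Z(S)\to\holim_q\Omega^2L_q(S)\]
is an equivalence for every $S$.
\end{lemma}
\begin{proof}
The space $Z$ is the cofiltered limit of the lean pointed $K$-spaces $F=\cosk_r(Z/R)$, where $r\geq0$ and $R$ runs over the $K$-invariant open simplicial equivalence relations. By (P1), after forgetting the action, the pro-object $\{F\}$ is a retract of a pro-object $\{Z_\alpha\}$ of lean Kan complexes. The groups $\pi_nZ_\alpha$ are finite, and $\pi_n\lim Z_\alpha=\lim\pi_nZ_\alpha$ by compactness.

Passing to retracts, we find that for $n\geq2$ the pro-group $\{\pi_nF\}$ is isomorphic to the system of finite continuous quotients of $\pi_nZ$. Explicitly, the kernels of the maps $\pi_nZ\to\pi_nF$ form a basis of open subgroups, and for each $F$ there is an $F'\to F$ in the system such that $\pi_nF'$ and $\pi_nZ$ have the same image in $\pi_nF$.

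Fix a decreasing basis $\{U_{n,q}\}_q$ of open subgroups of each $\pi_nZ$. Choose a tower $\{F_q\}$ in the system such that, for $2\leq n\leq q$, the kernel of $\pi_nZ\to\pi_nF_q$ lies in $U_{n,q}$, and $\pi_nF_{q+1}$ and $\pi_nZ$ have the same image in $\pi_nF_q$. Put $L_q=\cosk_{q+1}\mathrm{Ex}^\infty F_q$.

For $n\geq2$, the tower $\{\pi_nL_q\}$ is pro-isomorphic to a tower of surjections of finite groups with limit $\pi_nZ$. Therefore $\{\pi_n(L_q(S))\}=\{C(S,\pi_nL_q)\}$ has limit $C(S,\pi_nZ)$ and vanishing $\lim^1$. The Milnor sequence and Lemma \ref{families} finish the proof.
\end{proof}

We also need a theorem of Gray \cite{gray} (see also \cite[\S 4]{mcgibbon}): for a tower of countable abelian groups, $\lim^1$ is either zero or uncountable, and it is zero exactly when the tower is Mittag-Leffler.

\begin{proof}[End of the proof of Theorem \ref{main}]
If (b) holds, then the topology on $\pi_t(X^{hK})$ is that of $A_t$, so (c) holds. Now let $K$ and all $\pi_tX$ be countably based, and suppose that each $\pi_t(X^{hK})$ is either compact Hausdorff or finite. We prove (b).

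Fix $m\geq0$, apply Lemma \ref{tower} to $X_m$, and put
\[V_q(S)=\holim_\Delta\Omega^2\map_K(K^{\bullet+1}\times S,L_q)\cong\holim_\Delta\Omega^2L_q(K^\bullet\times S).\]
By \eqref{cosimp}, $\Omega^2(X^{hK})_m(S)\simeq\holim_qV_q(S)$. The spaces in the diagram defining $V_q(S)$ are $q$-truncated, so its homotopy limit is a finite one and commutes with filtered colimits. Hence $\pi_n(V_q(S))=C(S,A_{n,q})$, where $A_{n,q}$ is the discrete group $\pi_n(V_q(\ast))$. This group is countable, because each $L_q(K^j)$ is countable. For $n\geq1$ we obtain a natural exact sequence
\begin{equation}\label{milnor}
0\to{\lim_q}^1\,C(S,A_{n+1,q})\to\pi_{n+2-m}(X^{hK}(S))\to\lim_qC(S,A_{n,q})\to0.
\end{equation}

We claim that $\lim^1_qA_{n+1,q}=0$. If $\pi_{n+2-m}(X^{hK})$ is finite, this follows from Gray's theorem. Suppose that it is Hausdorff, and let $a=(a_q)\in\prod_qA_{n+1,q}$. Take $S=\N\cup\{\infty\}$ and define $b_q\in C(S,A_{n+1,q})$ by $b_q(i)=0$ for $i<q$ and $b_q(i)=a_q$ for $q\leq i\leq\infty$. At a finite $i$, the sequence $(b_q(i))_q$ has finite support and so represents zero in $\lim^1$. At $\infty$ it represents the class $[a]$. By \eqref{milnor}, the constant sequence $0$ converges to $[a]$ in $\pi_{n+2-m}(X^{hK})$. Thus $[a]=0$, proving the claim.

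By Gray's theorem, for each $n\geq2$ the tower $\{A_{n,q}\}_q$ is pro-isomorphic to its tower of stable images $\{A'_{n,q}\}_q$, whose maps are surjective. The same is then true after applying $C(S,-)$. So for $n\geq2$, \eqref{milnor} becomes
\[\pi_{n+2-m}(X^{hK}(S))\cong C(S,\lim_qA'_{n,q}).\]
The surjection from $\pi_{n+2-m}(X^{hK})$ onto the discrete group $A'_{n,q}$ is continuous by the definition of the topology, and its source is compact. Hence $A'_{n,q}$ is finite and $\lim_qA'_{n,q}$ is profinite. Every integer has the form $n+2-m$ with $n\geq2$ and $m\geq0$, so (b) holds.
\end{proof}

\subsection{The case of $K$-Postnikov $G$-spectra}

\begin{cor}\label{postnikov}
Let $\{X_\beta\}$ be a small diagram of $f$-$G$-spectra such that $(P^qX_\beta)^{hK}$ has finite homotopy groups for all $q$ and $\beta$, and let $X=\holim_\beta X_\beta$. Then $X^{hK}$ has a continuous model, $(X^{hK})^{hG/K}\simeq X^{hG}$, and there is a spectral sequence \eqref{lhs}. This applies to every diagram of $K$-Postnikov $G$-spectra.
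\end{cor}
\begin{proof}
The spectrum $P^qX_\beta$ is discrete and bounded above. Homotopy limits over $\Delta$ of uniformly bounded above spectra commute with filtered colimits, so \eqref{cosimp} gives
\[\pi_t\bigl((P^qX_\beta)^{hK}(S)\bigr)=C\bigl(S,\pi_t((P^qX_\beta)^{hK})\bigr).\]
This is a profinite functor by hypothesis. Since
\[X^{hK}(S)\simeq\holim_\beta\holim_q(P^qX_\beta)^{hK}(S),\]
Lemma \ref{closure} gives condition (b) of Theorem \ref{main}. For a $K$-Postnikov $G$-spectrum, each $(P^qX_\beta)^{hK}$ is by definition equivalent to an $f$-$G/K$-spectrum, and so has finite homotopy groups.
\end{proof}

\begin{remark}\label{strict}
Theorem \ref{main} also covers $f$-$G$-spectra that are not $K$-Postnikov. Let $p$ be odd, let $K_0=(\Z_p\rtimes\{\pm1\})^2$, and let $\varepsilon$ be $\F_p$ with $K_0$ acting through the product of the two signs. Then $H^*_c(K_0;\F_p)$ and $H^*_c(K_0;\varepsilon)$ are one-dimensional, in degrees $0$ and $2$ respectively. Represent a generator of $H^2_c(K_0;\varepsilon)$ by an extension $0\to\varepsilon\to D_1\to D_0\to\F_p\to0$ of finite $\F_p[K_0]$-modules. The complex $D=(D_1\to D_0)$ then has trivial continuous hypercohomology.

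Take $K=K_0\times\prod_\N\Z/p$, $G=K\times Q$ for any $Q$, and $X=HD$. Then $X^{hK}$ is contractible, so Theorem \ref{main} applies. But $\pi_{-1}((P^0X)^{hK})=H^1_c(K;\F_p)$ is infinite.
\end{remark}

\section{Why models must respect the topology}

We write $G^\delta$ for the abstract group underlying $G$. Both examples in this section come from the difference between $H^2_c(G;\F_p)$ and $H^2(G^\delta;\F_p)$. The first answers the question in \cite[Remark 4.4]{DQ}. It shows that for arbitrary models the iteration formula can fail even when $K$ is trivial.

\begin{prop}\label{nonunique}
For each odd prime $p$, there are a countably based pro-$p$ group $G$ and $f$-$G$-spectra $X'$ and $X''$, joined by a zigzag of $G^\delta$-equivariant stable equivalences, such that $\pi_0((X')^{hG})\not\cong\pi_0((X'')^{hG})$.
\end{prop}
\begin{proof}
For $V=\F_p^{2r}$, let $N_r$ be the set $V\times\Lambda^2V$ with the product
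\[(v,a)(w,b)=(v+w,\;a+b+\tfrac12v\wedge w).\]
This is a group of exponent $p$ whose commutators are the elements $(0,v\wedge w)$. The central element $z_r=(0,\sum_{i=1}^re_{2i-1}\wedge e_{2i})$ is a product of $r$ commutators. It is not a product of fewer, since the bivector has rank $2r$.

So in $N=\prod_{r\geq1}N_r$, the element $z=(z_r)$ lies in the closure of the abstract commutator subgroup $[N,N]$, but not in $[N,N]$. As $N/[N,N]$ is an $\F_p$-vector space, there is a homomorphism $N\to\Z/p$ sending $z$ to $1$, but there is no continuous one. Put $G=N/\langle z\rangle$. The class $c\in H^2_c(G;\F_p)$ of the central extension $N\to G$ is then nonzero, and it vanishes in $H^2(G^\delta;\F_p)$.

The class $c$ is inflated from a finite quotient of $G$. Hence it is represented by an extension $0\to\F_p\to D_1\to D_0\to\F_p\to0$ of finite discrete $\F_p[G]$-modules. Consider the following complexes, in degrees $1$ and $0$:
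\[D'=(D_1\to D_0\times_{\F_p}\Z/p^2),\qquad D''=(\F_p\xrightarrow{\,0\,}\Z/p^2).\]
The class of $D'$ in $\mathrm{Ext}^2_{\Z[G^\delta]}(\Z/p^2,\F_p)$ comes from the image of $c$ in $H^2(G^\delta;\F_p)$, so it is zero. Thus $D'$ and $D''$ are joined by quasi-isomorphisms of two-term complexes of $G^\delta$-modules. This gives the zigzag between $X'=HD'$ and $X''=HD''$.

For $X$ equal to either spectrum, there is an exact sequence
\[0\to H^1_c(G;\F_p)\to\pi_0(X^{hG})\to\Z/p^2\xrightarrow{\,d_2\,}H^2_c(G;\F_p).\]
For $X''$ the map $d_2$ is zero, so $\pi_0((X'')^{hG})$ has an element of order $p^2$. For $X'$ we have $d_2(1)=\pm c$, so the kernel of $d_2$ is $p\Z/p^2$. The submodule $0\times p\Z/p^2$ of $D'_0$ splits the resulting extension. Hence $\pi_0((X')^{hG})\cong H^1_c(G;\F_p)\oplus\Z/p$ is killed by $p$.
\end{proof}

\begin{prop}\label{nomodel}
Let $G$ be the free pro-$p$ group on two generators, which is strongly complete. There is a $G^\delta$-spectrum with finite homotopy groups that is not joined to any fibrant profinite $G$-spectrum by a zigzag of equivariant stable equivalences.
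\end{prop}
\begin{proof}
Ivanov and Mikhailov \cite{IM} proved that $H_2(G^\delta;\F_p)$ is uncountable. So there is a nonzero class $c\in H^2(G^\delta;\F_p)$. Represent it by an extension $0\to\F_p\to D_1\to D_0\to\F_p\to0$ of $\F_p[G^\delta]$-modules, and let $Z=HD$. In the homotopy fixed point spectral sequence for $G^\delta$ we have $d_2(1)=\pm c$. Hence $\pi_0(Z^{hG^\delta})\to\pi_0Z=\F_p$ is zero.

Suppose that $Z$ were equivalent to a fibrant profinite $G$-spectrum $Y$. Then $Y$ would have only two nonzero homotopy groups, $\pi_0Y=\pi_1Y=\F_p$. Since $H^2_c(G;\F_p)=0$, the descent spectral sequence shows that $\pi_0(Y^{hG})\to\pi_0Y$ is onto. But this map factors through $\pi_0(Y^{hG^\delta})\cong\pi_0(Z^{hG^\delta})$, a contradiction.
\end{proof}

\section{Application to the Lubin-Tate spectrum}\label{LT}

In view of Proposition \ref{nomodel}, we construct a profinite model for $E_n$ without using \cite[Theorem 5.15]{gspectra}. Unlike the construction in \cite{hfplt}, ours depends on the spectra $E_n^{dhU}$ of Devinatz and Hopkins \cite{DH}.

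Let $\{M_{I_k}\}$ be the usual tower of generalized Moore spectra. Then $E_n\simeq\holim_kE_n\wedge M_{I_k}$, and each $E_n\wedge M_{I_k}$ has finite homotopy groups. Let $F_n=\colim_UE_n^{dhU}$, a colimit over open normal subgroups of $G_n$. This is a discrete $G_n$-spectrum, and the equivariant maps $F_n\wedge M_{I_k}\to E_n\wedge M_{I_k}$ are equivalences \cite[Theorem 6.3, Corollary 6.5]{davis}.

Replace $\{F_n\wedge M_{I_k}\}$ by a tower $\{W_k\}$ of fibrations between fibrant discrete $G_n$-spectra. The $W_k$ are $\Omega$-spectra and the maps are levelwise Kan fibrations. Indeed, this holds for the fixed points under each open subgroup, and it passes to the filtered colimit.

By Corollary \ref{finite}, $W_0$ contains an equivalent $f$-$G_n$-spectrum $B_0$. Given $B_k\subseteq W_k$, its preimage in $W_{k+1}$ is an $\Omega$-spectrum that is levelwise equivalent to $W_{k+1}$. We choose $B_{k+1}$ inside this preimage, again by Corollary \ref{finite}. Then
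\[E_n'=\holim_kB_k\]
is a fibrant profinite $G_n$-spectrum that is equivariantly equivalent to $E_n$.

For a closed subgroup $H$ of $G_n$, set $E_n^{hH}=(E'_n)^{hH}$. For an $f$-$H$-spectrum, with $H$ of finite virtual cohomological dimension, the profinite homotopy fixed points agree with the discrete ones $(-)^{h_dH}$. This is \cite[Theorem 3.2]{DQ}, whose proof does not involve the strictification theorem. Therefore
\[E_n^{hH}\simeq\holim_k(B_k)^{h_dH}\simeq\holim_k(F_n\wedge M_{I_k})^{h_dH}\simeq E_n^{dhH},\]
where the last equivalence is \cite[Theorem 8.2.1]{BD}.

\begin{cor}\label{En}
Let $G$ be a closed subgroup of $G_n$, let $K_1\leq\cdots\leq K_r=G$ be closed normal subgroups of $G$, and let $X$ be any profinite $G$-spectrum, for example $E'_n$. Then each $X^{hK_i}$ has a continuous model, and
\[\bigl(\cdots\bigl((X^{hK_1})^{hK_2/K_1}\bigr)\cdots\bigr)^{hK_r/K_{r-1}}\simeq X^{hG}.\]
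For each $i$ there is a strongly convergent spectral sequence
\[H^s_c(G/K_i;\pi_t(X^{hK_i}))\Rightarrow\pi_{t-s}(X^{hG}).\]
\end{cor}
\begin{proof}
Closed subgroups of $G_n$ and their quotients by closed normal subgroups are compact $p$-adic analytic groups, so they are cohomologically finite. Apply Theorem \ref{allX} and Proposition \ref{iterate} repeatedly.
\end{proof}

For $X=E'_n$ and $r=2$, the equivalence is the one stated in \cite[Theorem 1.7]{DQ}. Its analogue for towers of discrete $G$-spectra is due to Davis \cite{davis2}.

\begin{thebibliography}{99}

\bibitem{BHH} I. Barnea, Y. Harpaz and G. Horel, \emph{Pro-categories in homotopy theory}, Algebr. Geom. Topol. \textbf{17} (2017), 567--643.

\bibitem{coheight} T. Barthel, L. Mann, R. Ray, T. M. Schlank, A. Senger, J. Weinstein and X. Zhou, \emph{On the chromatic splitting conjecture in coheight $1$}, arXiv:2611.27879.

\bibitem{BH} C. Barwick and P. Haine, \emph{Pyknotic objects, I. Basic notions}, arXiv:1904.09966.

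\bibitem{BD} M. Behrens and D. G. Davis, \emph{The homotopy fixed point spectra of profinite Galois extensions}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4983--5042.

\bibitem{BM} T. Blom and I. Moerdijk, \emph{Simplicial model structures on pro-categories}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:2009.07539.

\bibitem{boardman} J. M. Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. \textbf{239} (1999), 49--84.

\bibitem{clausen} D. Clausen, \emph{Weil-Moore anima}, arXiv:2605.11950.

\bibitem{davis} D. G. Davis, \emph{Homotopy fixed points for $L_{K(n)}(E_n\wedge X)$ using the continuous action}, J. Pure Appl. Algebra \textbf{206} (2006), 322--354.

\bibitem{davis2} D. G. Davis, \emph{Iterated homotopy fixed points for the Lubin-Tate spectrum}, Topology Appl. \textbf{156} (2009), 2881--2898.

\bibitem{delta} D. G. Davis, \emph{Delta-discrete $G$-spectra and iterated homotopy fixed points}, Algebr. Geom. Topol. \textbf{11} (2011), 2775--2814.

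\bibitem{DQ} D. G. Davis and G. Quick, \emph{Profinite and discrete $G$-spectra and iterated homotopy fixed points}, Algebr. Geom. Topol. \textbf{16} (2016), 2257--2303. Numbering follows arXiv:1401.7150.

\bibitem{DH} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology \textbf{43} (2004), 1--47.

\bibitem{fausk} H. Fausk, \emph{Equivariant homotopy theory for pro-spectra}, Geom. Topol. \textbf{12} (2008), 103--176.

\bibitem{gray} B. I. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), 241--243.

\bibitem{HK} R. Hel-Or and A. Kaminski, \emph{Condensed Brown Comenetz duality}, arXiv:2609.18162.

\bibitem{IM} S. O. Ivanov and R. Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. \textbf{154} (2018); arXiv:1705.09131.

\bibitem{may} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

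\bibitem{mcgibbon} C. A. McGibbon, \emph{Phantom maps}, Handbook of algebraic topology, North-Holland, 1995, 1209--1257.

\bibitem{mor} I. Mor, \emph{Picard and Brauer groups of $K(n)$-local spectra via profinite Galois descent}, arXiv:2306.05393.

\bibitem{gspaces} G. Quick, \emph{Continuous group actions on profinite spaces}, J. Pure Appl. Algebra \textbf{215} (2011), 1024--1039.

\bibitem{gspectra} G. Quick, \emph{Profinite $G$-spectra}, Homology Homotopy Appl. \textbf{15} (2013), no. 1, 151--189.

\bibitem{hfplt} G. Quick, \emph{Continuous homotopy fixed points for Lubin-Tate spectra}, Homology Homotopy Appl. \textbf{15} (2013), no. 1, 191--222.

\bibitem{scholze} P. Scholze, \emph{Lectures on condensed mathematics} (joint work with D. Clausen), Bonn, 2019.

\bibitem{serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{SW} P. Symonds and T. Weigel, \emph{Cohomology of $p$-adic analytic groups}, New horizons in pro-$p$ groups, Progr. Math. \textbf{184}, Birkh\"auser, 2000, 349--410.

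\end{thebibliography}

\end{document}
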